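\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}

\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Density estimation from grouped data: minimax rates for all group sizes, with no lower bound on the characteristic function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
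\noindent We observe $n$ independent sums, each made of $K\geq2$ independent copies of a variable $X$, and we estimate the density of $X$. The known rates require a fixed $K$ and a lower bound on the characteristic function. We remove both requirements. For densities of Sobolev smoothness $s$ on a bounded interval, the minimax quadratic risk has exact order $(\log K/\log n)^{2s}$, uniformly in $2\le K\le n$. Under regular moment bounds $\E|X|^j\le\mu_j^j$, it has exact order $(\sum_{j\le\log n/\log K}1/\mu_j)^{-2s}$. A single estimator attains these rates without knowing $s$ or $\mu$. For arbitrary moment bounds, uniformly consistent estimation is possible if and only if Carleman's condition holds and $K=n^{o(1)}$. For nonnegative variables with heavy tails and bounded variance, it is possible if and only if $K=o(\log^3n)$.
\end{abstract}
\noindent{\bf Keywords.} {\small Convolution roots. Grouped data. Minimax rates. Moment problem. Quasianalytic classes.}\\
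\noindent{\bf AMS Classification.} 62G07, 62G20, 60E10.

\section{Introduction}

\subsection{Model and motivation}

Let $X_{j,k}$ be independent copies of a real random variable $X$ with square integrable density $f$. The statistician knows the group size $K\geq2$ and sees only the totals
\begin{equation}\label{model}
Y_j=X_{j,1}+\dots+X_{j,K},\qquad j=1,\dots,n .
\end{equation}
Such data arise when specimens are pooled before being measured, or when records are aggregated for confidentiality; see Linton and Whang (2002) and Delaigle and Zhou (2015). Estimating $f$ amounts to extracting a $K$-th convolution root from a sample.

Meister (2007) obtained minimax rates for symmetric densities. Duval and Kappus (2017) treated skewed densities, using the distinguished logarithm of the empirical characteristic function. When the modulus of the characteristic function $\phi_f$ lies between multiples of $(1+|u|)^{-b}$ and $(1+|u|)^{-\beta}$, their adaptive estimator has risk $O((n/\log n)^{-(2\beta-1)/(2bK)})$. For $\beta>1$ they prove that this is optimal up to the logarithm.

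This theory leaves two basic questions open. The first is what can be done without a lower bound on $|\phi_f|$. Such a bound is a condition on the unknown itself, and it fails for the uniform and triangular densities. Some restriction is needed, since different densities may have the same convolution power. Tail conditions are enough for identifiability, because the moments of $Y_1$ determine those of $X$. But the minimax rate is not known, even for a Sobolev ball of densities on an interval.

The second question is how large the groups may be. Duval and Kappus (2017, Section 4) note that their rates deteriorate with $K$, and that the central limit theorem leaves only the mean and the variance as $K\to\infty$. One would like to know how much of $f$ remains for a given pair $(n,K)$.

\medskip

Several earlier works bear on these questions. Prokhorov and Ushakov (2002) give conditions for uniqueness and stability of the root when $K$ is fixed, and quantitative estimates for some random sums. Bobkov et al.\ (2013) study the stability of the convolution square root of the normal law. In the related compound Poisson model, Duval (2014) shows that consistent estimation is impossible when the sampling step grows as a power of the time horizon. Zeros of a \emph{known} error characteristic function are treated by Belomestny and Goldenshluger (2021). For multivariate signals and for repeated measurements with unknown noise, Gassiat et al.\ (2022) and Capitao-Miniconi et al.\ (2024) replace Fourier conditions by tail conditions. They obtain the minimax rate $(\log\log n/\log n)^{2s}$ for bounded signals. To our knowledge, no minimax rate in model \eqref{model} has been obtained without a lower bound on $|\phi_f|$, or uniformly in $K$.

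\subsection{Main results of the paper}

We answer both questions. Consider the densities in a sufficiently large Sobolev ball of order $s$ which satisfy $(\E|X|^j)^{1/j}\le\mu_j$ for all $j\geq1$. Under a mild regularity condition on $\mu$, we prove that
\begin{equation}\label{main}
\inf_{\tilde f}\ \sup_f\ \E\|\tilde f-f\|^2\ \asymp\ \Big(\sum_{j\le\log n/\log K}\frac1{\mu_j}\Big)^{-2s},\qquad 2\le K\le n,
\end{equation}
with constants free of $n$ and $K$ (Corollary \ref{cor} and Theorem \ref{thm:low}). The upper bound holds for every $\mu$, and is attained by an estimator which uses neither $\mu$ nor $s$. For bounded variables the rate is $(\log K/\log n)^{2s}$. In other words, an $L^2$ error $\eps$ requires $n=K^{\Theta(\eps^{-1/s})}$ groups.

We then determine, for arbitrary moment bounds, when uniformly consistent estimation is possible (Theorem \ref{thm:large}). On the line, the condition is that $\sum1/\mu_j=\infty$ and $K=n^{o(1)}$. For nonnegative variables with bounded variance, no further tail condition is needed, but there are two thresholds: $K=n^{o(1)}$ if $\sum\mu_j^{-1/2}=\infty$, and $K=o(\log^3n)$ otherwise.

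The same estimator is much faster on favourable densities. It attains the polynomial rates of Duval and Kappus, and it keeps them for densities such as the uniform one, whose characteristic function has infinitely many zeros (Theorem \ref{thm:poly}).

\medskip

The ratio $\log n/\log K$ has a simple explanation. The $j$-th cumulant of $Y_1/\sqrt K$ is $K^{1-j/2}$ times that of $X$, and this factor has to be compared with $n^{-1/2}$. The argument ignores factors such as $j!$, so it is only reliable when $K$ exceeds a power of $\log n$. To cover all $K$, we prove a stability inequality for convolution roots with absolute constants (Theorem \ref{thm:stab}). Its proof takes no logarithm of a characteristic function and selects no branch of a root. For the lower bound we build two laws on interlaced lattices, whose $K$-th powers live on a common lattice and nearly coincide.

\subsection{Organization and some notation}

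Section \ref{sec:res} defines the estimator and states the upper and lower bounds. Section \ref{sec:ad} deals with polynomial rates and Section \ref{sec:large} with large groups. Section \ref{sec:disc} is a discussion, and Section \ref{sec:proofs} contains the proofs.

Throughout, $n,K\geq2$. We identify a density with its law. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $L^1$ norms, $\phi_P(u)=\int e^{iux}\dd P(x)$, and
\[
d(P,Q)=\sup_x|P((-\infty,x])-Q((-\infty,x])| .
\]
The function $f_m$ has Fourier transform $\phi_f\mathbf 1_{[-m,m]}$. The \emph{truncation at $T$} of a law is its image under $x\mapsto x\mathbf 1_{\{|x|\le T\}}$. The letters $c,C$ denote positive constants which may change from line to line. They are absolute unless stated otherwise.

\section{Risk bounds and rates of convergence}\label{sec:res}

\subsection{Construction of the estimator}

Let $\hat P$ be the empirical law of $Y_1,\dots,Y_n$, let $\hat\phi$ be its characteristic function, and put $\tau_n=8\sqrt{\log n/n}$. Let $\cC_n$ be the set of square integrable densities $g$ such that
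\[
d(g^{*K},\hat P)<\tau_n\qquad\text{and}\qquad\sup_{|u|\le n}|\phi_g(u)^K-\hat\phi(u)|<\tau_n .
\]
We select an element of $\cC_n$ of nearly minimal norm, as in the residual method for ill-posed problems (Morozov (1984)). To make the choice measurable, enumerate as $g_1,g_2,\dots$ the step densities with rational breakpoints and values. They are dense among square integrable densities for the norm $\|\cdot\|_1+\|\cdot\|$. The estimator $\hat f$ is the first $g_i\in\cC_n$ such that
\[
\|g_i\|^2\le\inf\{\|g_l\|^2:\ g_l\in\cC_n\}+1/n .
\]
We set $\hat f=0$ if there is no such $g_i$, if it has $\|g_i\|^2>n$, or if $K>n$.

\subsection{Non asymptotic risk bounds}

A \emph{profile} is a sequence $1=\mu_1\le\mu_2\le\dots$ with values in $[1,\infty]$. The condition $\mu_1=1$ fixes the unit of measurement. Define
\[
\cP(\mu)=\Big\{P:\ \int|x|^j\dd P\le\mu_j^j\ \text{ for all }j\geq1\Big\},\qquad S(t)=\sum_{1\le j\le t\vee1}\frac1{\mu_j}.
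\]
Thus $S$ is a partial sum of Carleman's series. Since $S(j)/j$ is nonincreasing on the positive integers,
\begin{equation}\label{doubling}
1\le S(t)\le t\vee1\qquad\text{and}\qquad S(at)\le2aS(t)\quad\text{for }a\geq1 .
\end{equation}

The analytic core of the paper is the following inequality. Nothing is assumed about $Q$.

\begin{theorem}\label{thm:stab}
There are absolute constants $c,C>0$ with the following property. Let $\mu$ be a profile, $P\in\cP(\mu)$, $Q$ a law on $\R$, and $K\geq2$, $N\geq1$ integers. If $d(P^{*K},Q^{*K})\le K^{-N}$, then
\[
|\phi_P(u)-\phi_Q(u)|\le Ce^{-cS(N)}\qquad\text{for all }|u|\le cS(N).
\]
\end{theorem}

It follows that $\hat f$ does about as well as the projection $f_m$ at a cut-off which depends on the unknown tails.

\begin{theorem}\label{thm:risk}
There are absolute constants $c,C>0$ such that, for $2\le K\le n$, every profile $\mu$ and every density $f\in\cP(\mu)$ with $\|f\|^2\le n-1$,
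\[
\E\|\hat f-f\|^2\le4\|f-f_m\|^2+Ce^{-m},\qquad\text{where } m=c\,S\Big(\frac{\log n}{\log K}\Big).
\]
\end{theorem}

\subsection{Rates of convergence}

For $s,L>0$, let $\cD(\mu,s,L)$ be the class of densities $f\in\cP(\mu)$ such that
\[
\frac1{2\pi}\int(1+u^2)^s|\phi_f(u)|^2\dd u\le L^2 .
\]

\begin{corollary}\label{cor}
For all $n,K\geq2$ and every profile $\mu$,
\[
\sup_{f\in\cD(\mu,s,L)}\E\|\hat f-f\|^2\le C(s,L)\,S\Big(\frac{\log n}{\log K}\Big)^{-2s}.
\]
\end{corollary}

For $2\le K\le n$ this gives the following rates.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
Tails of $X$ & $\mu_j$ & Rate\\
\hline
$|X|\le1$ & $1$ & $(\log K/\log n)^{2s}$\\
$\exp(-c|x|^p)$, $p>1$ & $j^{1/p}$ & $(\log K/\log n)^{2s(1-1/p)}$\\
$\exp(-c|x|)$ & $j$ & $\big(1+\log(\log n/\log K)\big)^{-2s}$\\
$\exp(-c|x|^p)$, $p<1$ & $j^{1/p}$ & $1$\\
\hline
\end{tabular}
\end{center}

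\subsection{Minimax lower bound}

For a class $\cD$ of densities, write $\cR_{n,K}(\cD)=\inf_{\tilde f}\sup_{f\in\cD}\E\|\tilde f-f\|^2$, where $\tilde f$ ranges over all estimators in model \eqref{model}. We call a profile \emph{regular} if its terms are finite and, for some $A\geq1$,
\begin{equation}\label{reg}
\rho_i\le A\rho_j\quad\text{whenever }i\le j,\qquad\text{where }\rho_j=\mu_jS(j)/j. \tag{R}
\end{equation}
Every profile with $\mu_j\asymp j^a(1+\log j)^{a'}$ is regular. Indeed $\rho_j\asymp1$ if $a<1$, and $\rho_j$ is comparable to an increasing sequence if $a\geq1$.

\begin{theorem}\label{thm:low}
For each $s>0$ there is $L_0=L_0(s)$ such that the following holds for $L\geq L_0$ and all $n,K\geq2$.
\begin{itemize}
\item[(i)] If $\mu$ satisfies \eqref{reg}, then
\[
\cR_{n,K}(\cD(\mu,s,L))\geq c(s,A)\,S\Big(\frac{\log n}{\log K}\Big)^{-2s}.
\]
\item[(ii)] For an arbitrary profile, the same bound holds with a constant $c(s)$ when $K\geq C\log^3n$. Moreover, $\cR_{n,K}(\cD(\mu,s,L))\geq c(s)\,S(\log n)^{-2s}$ for all $K$.
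\end{itemize}
\end{theorem}

This proves \eqref{main}, and shows that all the rates in the table are exact. By (ii) and \eqref{doubling}, regularity is not needed when $K$ is bounded or when $K\geq C\log^3n$.

\section{Adaptation to polynomial rates}\label{sec:ad}

The least favourable densities in Theorem \ref{thm:low} have characteristic functions whose $K$-th power is negligible on a long band of frequencies. In the next result there is no such band, and $\hat f$ converges at a polynomial rate.

\begin{theorem}\label{thm:poly}
Fix $K\geq2$, $b\geq\beta>1/2$ and $\Gamma\geq1$. Suppose that $\E|X|\le1$, that $|\phi_f(u)|\le\Gamma(1+u)^{-\beta}$ for $u\geq0$, and that one of the following holds.
\begin{itemize}
\item[(i)] $|\phi_f(u)|\geq\Gamma^{-1}(1+u)^{-b}$ for $u\geq0$.
\item[(ii)] $b=\beta$, $f$ is supported in $[-1,1]$, and $\max_{[u,u+\Gamma]}|\phi_f|\geq\Gamma^{-1}(1+u)^{-\beta}$ for $u\geq0$.
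\end{itemize}
Then $\E\|\hat f-f\|^2\le C(K,\beta,b,\Gamma)\,(n/\log n)^{-\frac{2\beta-1}{2bK}}$.
\end{theorem}

The rate in case (i) is that of Duval and Kappus (2017). We include this case to show that $\hat f$ loses nothing there. Case (ii) allows zeros at unknown places. It covers every piecewise polynomial density on $[-1,1]$: for such a density and a suitable integer $\beta$, $u^\beta\phi_f(u)$ is a nonzero trigonometric sum up to $O(1/u)$. The uniform density has $\beta=1$ and the triangular density has $\beta=2$.

\section{Large groups}\label{sec:large}

Now let $K=K_n\geq2$ be an arbitrary sequence. Pooled quantities such as concentrations are nonnegative, so we also consider the class $\cD^+(\mu,s,L)$ of those $f\in\cD(\mu,s,L)$ which are supported in $[0,\infty)$.

\begin{theorem}\label{thm:large}
Let $\mu$ be any profile, $s>0$ and $L\geq2^{s+1/2}L_0(s)$.
\begin{itemize}
\item[(i)] $\cR_{n,K_n}(\cD(\mu,s,L))\to0$ if and only if $\sum_j1/\mu_j=\infty$ and $\log K_n=o(\log n)$.
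\item[(ii)] If $\sum_j\mu_j^{-1/2}=\infty$, then $\cR_{n,K_n}(\cD^+(\mu,s,L))\to0$ if and only if $\log K_n=o(\log n)$.
\item[(iii)] If $\sum_j\mu_j^{-1/2}<\infty$ and $\mu_2<\infty$, then $\cR_{n,K_n}(\cD^+(\mu,s,L))\to0$ if and only if $K_n=o(\log^3n)$.
\end{itemize}
\end{theorem}

In (ii) and (iii), consistency is achieved by $\hat f$ with the $g_i$ restricted to densities on $[0,\infty)$. Part (iii) applies to lognormal moment bounds, and to bounds on finitely many moments. The exponent $3$ arises as follows. For $K\geq\log n$, the data give $\phi_f$ with error $n^{-c}$ on an interval of length $\sqrt{\log n/K}$. Continuation to the upper half-plane turns this error into $\exp(-c\log n\sqrt{\log n/K})$.

\section{Discussion}\label{sec:disc}

The central limit theorem erases the law of a summand slowly. For any class satisfying Carleman's condition, groups of size $\exp(\sqrt{\log n})$ still allow the whole density to be recovered. For bounded variables, passing from pairs to groups whose size is a power of $\log n$ costs only a factor $(\log\log n)^{2s}$ in the worst case. For fixed $K$ the rate $(\log n)^{-2s}$ contains no iterated logarithm, in contrast with the models of Gassiat et al.\ (2022) and Capitao-Miniconi et al.\ (2024).

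The results also clarify the role of Fourier assumptions. By Theorem \ref{thm:low}, smoothness and compact support alone never give a polynomial rate, even for $K=2$. By Theorem \ref{thm:poly}, zeros as such are not the obstacle.

Two points are left open. First, for profiles violating \eqref{reg} and unbounded $K\le C\log^3n$, our bounds may differ by a factor of order at most $(\log\log n)^{2s}$. This does not affect Theorem \ref{thm:large}. Second, $\hat f$ solves a nonconvex problem, and we make no claim about computing it efficiently.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary results}

\begin{lemma}\label{lem:tail}
If $Q^{*K}(|y|>T)\le\eta<1/(K+1)$, then $Q(|x|>3T)\le\eta$.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_K$ be independent with law $Q$. Conditioning on $X_2+\dots+X_K$, we find $x_0$ with $Q(|x-x_0|>T)\le\eta$. With positive probability, $|\sum_kX_k|\le T$ and $|X_k-x_0|\le T$ for all $k$. Hence $K|x_0|\le(K+1)T$, so $|x_0|\le2T$.
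\end{proof}

The next lemma is a standard use of subharmonicity. It allows us to divide by a function which has zeros.

\begin{lemma}\label{lem:div}
Let $D,G$ be entire functions with $G(z_0)\ne0$. Suppose that $|G|\le\Lambda|G(z_0)|$ and $|DG|\le\eps$ on the disc $|z-z_0|\le r$. Then $|D|\le\Lambda^2\eps/|G(z_0)|$ on the disc $|z-z_0|\le r/2$.
\end{lemma}
\begin{proof}
We may assume that $G(z_0)=1$. On the circle $|z-z_0|=r$, the function $v=\log(\Lambda/|G|)$ is nonnegative, and its mean is at most $\log\Lambda$ by Jensen's formula. On this circle, $\log|D|\le\log(\eps/\Lambda)+v$. The function $\log|D|$ is subharmonic, and the Poisson kernel is at most $3$ at points of the smaller disc. There we get $\log|D|\le\log(\eps/\Lambda)+3\log\Lambda$.
\end{proof}

The following quantitative form of Carleman's theorem is proved by the method of Bang (1953); see Lemma 2.1 in Nazarov et al.\ (2004). Partial sums of Carleman's series were used by Klebanov and Mkrtchyan (1980) to compare laws with equal moments.

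\begin{lemma}\label{lem:bang}
Let $q\geq2$ be even, and let $M_0,\dots,M_q$ be a positive log-convex sequence with $M_0=M_1=1$. Put $\sigma=\sum_{j=1}^qM_j^{-1/j}$. Let $D\in C^q(\R)$ satisfy $|D^{(j)}(0)|\le e^{-q}M_j$ for all $j\le q$, and $\sup|D^{(j)}|\le3M_j$ for even $j\le q$. Then $|D(u)|\le3e^{3-\sigma/6}$ for $|u|\le\sigma/15$.
\end{lemma}
\begin{proof}
The ratios $a_j=M_{j-1}/M_j$ are nonincreasing, and $a_1=1$. For even $p\le q$, put $u_p=(2/e)\sum_{p<i\le q,\ i\text{ even}}a_i$. We claim that
\begin{equation}\label{bang}
|D^{(j)}(u)|\le3e^{j-p}M_j\qquad\text{for }j\le p,\ |u|\le u_p .
\end{equation}
This holds for $p=q$, since $u_q=0$. Suppose it holds for some $p\geq2$. Take $|u|\le u_p$, $|t|\le2a_p/e$ and $j\le p-2$. We use Taylor's formula, with the remainder controlled by $\sup|D^{(p)}|\le3M_p$. Since $M_{j+i}\le M_ja_p^{-i}$ for $j+i\le p$,
\[
|D^{(j)}(u+t)|\le\sum_{i=0}^{p-j}\frac{|t|^i}{i!}\,3e^{j+i-p}M_{j+i}\le3e^{j-p}M_j\exp(e|t|/a_p)\le3e^{j-p+2}M_j .
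\]
This proves \eqref{bang} for $p-2$, and the claim follows.

Carleman's inequality gives $\sigma=\sum_{j\le q}(a_1\cdots a_j)^{1/j}\le e\sum_{j\le q}a_j$. Hence
\[
eu_p\geq\sum_{i=p+2}^qa_i\geq\frac\sigma e-(p+1).
\]
If $\sigma\geq2e$, let $p$ be the largest even integer with $p+1\le\sigma/(2e)$. Then $p\le q$, $u_p\geq\sigma/15$ and $p\geq\sigma/6-3$, so \eqref{bang} with $j=0$ gives the result. If $\sigma<2e$, the bound $|D|\le3$ suffices.
\end{proof}

\begin{lemma}\label{lem:root}
Let $\phi,\psi$ be characteristic functions and $\eps>0$. If $|\phi^K-\psi^K|\le\eps\le|\phi|^K/2$ on $[-m,m]$, then $|\phi-\psi|\le\eps|\phi|^{1-K}\le\eps^{1/K}$ on $[-m,m]$.
\end{lemma}
\begin{proof}
Write $(\psi/\phi)^K=1+\xi$, where $|\xi|\le\eps|\phi|^{-K}\le1/2$. The ratio $\psi/\phi$ is continuous and equals $1$ at $0$, so it is the principal root $(1+\xi)^{1/K}$. Finally, $|(1+\xi)^{1/K}-1|\le2|\xi|/K\le|\xi|$.
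\end{proof}

The last lemma of this subsection contains all the probability needed for the upper bounds. Put $\Omega_n=\{f\in\cC_n\}$ and $\delta_m=\sup_{|u|\le m}|\phi_f(u)-\phi_{\hat f}(u)|$.

\begin{lemma}\label{lem:basic}
Suppose that $K\le n$, $\E|X|\le1$ and $\|f\|^2\le n-1$. Then $\E[\|\hat f-f\|^2\mathbf 1_{\Omega_n^c}]\le C/n$. On $\Omega_n$, $\hat f$ is a density, the pair $(P,Q)=(f,\hat f)$ satisfies
\begin{equation}\label{close}
d(P^{*K},Q^{*K})\le2\tau_n,\qquad\sup_{|u|\le n}|\phi_P(u)^K-\phi_Q(u)^K|\le2\tau_n,
\end{equation}
and, for $0<m\le n$,
\begin{equation}\label{basic}
\|\hat f-f\|^2\le4\|f-f_m\|^2+2m\big(\delta_m^2+\min\{2\delta_m,(2\tau_n)^{2/K}\}\big)+2/n .
\end{equation}
\end{lemma}
\begin{proof}
By Markov's inequality, $n^{-1}\sum_j|Y_j|\le n^3$ with probability at least $1-n^{-2}$. In that case $\hat\phi-\phi_f^K$ is $2n^3$-Lipschitz. Hoeffding's inequality gives $\PP(|\hat\phi(u)-\phi_f(u)^K|>t)\le4e^{-nt^2/4}$. Apply it with $t=6\sqrt{\log n/n}$ at the at most $3n^5$ points of $n^{-4}\Z\cap[-n,n]$. Together with the Dvoretzky--Kiefer--Wolfowitz inequality, this yields $\PP(\Omega_n^c)\le Cn^{-2}$. The first claim follows, since $\|\hat f-f\|^2\le2n$.

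The conditions defining $\cC_n$ are open for $\|\cdot\|_1$. Hence, on $\Omega_n$, we have $\hat f\in\cC_n$ and $\|\hat f\|^2\le\|f\|^2+1/n$. The first fact gives \eqref{close}. By Plancherel's formula, the second gives
\[
\int_{|u|>m}|\phi_{\hat f}|^2\le\int_{|u|>m}|\phi_f|^2+\int_{-m}^m\big(|\phi_f|^2-|\phi_{\hat f}|^2\big)+\frac{2\pi}n .
\]
The last integrand is at most $2\delta_m$. It is also at most $(2\tau_n)^{2/K}$, by \eqref{close} and the subadditivity of $x\mapsto x^{2/K}$. To obtain \eqref{basic}, bound $|\phi_f-\phi_{\hat f}|^2$ by $\delta_m^2$ on $[-m,m]$, and by $2|\phi_f|^2+2|\phi_{\hat f}|^2$ elsewhere.
\end{proof}

\subsection{Stability: Proof of Theorem \ref{thm:stab}}

We first compare moments. The point is that no factorial appears in the bound.

\begin{lemma}\label{lem:mom}
Let $J\geq40$ be an integer. Suppose that $\int|x|^J\dd P\le R^J$ and $d(P^{*K},Q^{*K})\le K^{-J}$. Let $\tilde P,\tilde Q$ be the truncations of $P,Q$ at $3K^2R$. Then each truncation moves a mass of at most $2^{2-J}$, and
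\[
\Big|\int x^j\dd\tilde P-\int x^j\dd\tilde Q\Big|\le2^{-J/2}R^j\qquad\text{for }0\le j\le J/40 .
\]
\end{lemma}
\begin{proof}
By scaling, we may take $R=1$. Then $P(|x|>K)\le K^{-J}$, so
\[
Q^{*K}(|y|>K^2)\le(K+2)K^{-J}\le K^{2-J}.
\]
Lemma \ref{lem:tail} gives $Q(|x|>3K^2)\le K^{2-J}$. This proves the first claim, and shows that
\[
d(\tilde P^{*K},\tilde Q^{*K})\le K^{-J}+2K^{3-J}\le K^{5-J}.
\]
Both of these powers are supported in $[-T,T]$, where $T=3K^3$.

Consider the entire functions
\[
D=\phi_{\tilde P}-\phi_{\tilde Q},\qquad G=\sum_{i=0}^{K-1}\phi_{\tilde P}^{\,i}\,\phi_{\tilde Q}^{\,K-1-i}.
\]
We have $G(0)=K$ and $|G(z)|\le Ke^{T|z|}$. The product $DG$ is the Fourier transform of $\tilde P^{*K}-\tilde Q^{*K}$, so an integration by parts gives $|DG(z)|\le2T|z|e^{T|z|}K^{5-J}$. Let $k=\lfloor J/40\rfloor$. Lemma \ref{lem:div}, with $z_0=0$, $r=k/T$ and $\Lambda=e^k$, gives
\[
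|D(z)|\le2ke^{3k}K^{4-J}\qquad\text{for }|z|\le k/(2T).
\]
By Cauchy's inequalities, for $j\le k$,
\[
|D^{(j)}(0)|\le j!\,(2T/k)^j\,2ke^{3k}K^{4-J}\le(6K^3)^k\,2ke^{3k}K^{4-J}\le K^{12k+4-J}\le2^{-J/2}.
\]
Here we used $6\le K^3$, $2k\le K^k$ and $e^3\le K^5$.
\end{proof}

We now prove the theorem. Put $M_j=\max(1,\int|x|^j\dd P)$. This sequence is log-convex as long as it is finite, and $M_0=M_1=1$. Replacing $\mu_j$ by $M_j^{1/j}$ increases $S$ and strengthens the conclusion. We may therefore assume that $M_j=\mu_j^j$.

Lemma \ref{lem:mom} measures all moments on one scale $R$, while Lemma \ref{lem:bang} measures the $j$-th moment on the scale $\mu_j$. To reconcile the two, choose $J\in\{1,\dots,N\}$ which maximizes $j^2/\mu_j$. Then
\begin{equation}\label{scale}
\mu_J\le(J/j)^2\mu_j\qquad\text{for }1\le j\le N .
\end{equation}
In particular $\mu_J<\infty$, and
\[
S(N)\le S(J)+\frac{J^2}{\mu_J}\sum_{j>J}\frac1{j^2}\le S(J)+\frac J{\mu_J}\le2S(J).
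\]
If $J<80$, then $S(N)\le160$ and the theorem holds for $C$ large enough. Otherwise, let $q$ be the largest even integer not exceeding $J/40$. Then $q\geq J/80$, so $S(q)\geq S(N)/160$.

Apply Lemma \ref{lem:mom} with $R=\mu_J$, and put $D=\phi_{\tilde P}-\phi_{\tilde Q}$. The function $x\mapsto(J/x)^{2x}$ increases on $(0,J/e]$. So \eqref{scale} gives, for $1\le j\le q$,
\[
|D^{(j)}(0)|\le2^{-J/2}(J/j)^{2j}M_j\le2^{-J/2}\,40^{J/20}M_j\le e^{-q}M_j .
\]
Also $D(0)=0$. For even $j\le q$ we have $\int x^j\dd\tilde P\le M_j$, hence $\int x^j\dd\tilde Q\le2M_j$ and $\sup_\R|D^{(j)}|\le3M_j$. Lemma \ref{lem:bang} applies with $\sigma=S(q)$. Adding the truncation errors, we get
\[
|\phi_P(u)-\phi_Q(u)|\le3e^{3-S(q)/6}+2^{4-J}\qquad\text{for }|u|\le S(q)/15 .
\]
Since $J\geq S(q)\geq S(N)/160$, the theorem follows.\hfill$\Box$

\subsection{Risk bounds: Proof of Theorem \ref{thm:risk} and Corollary \ref{cor}}

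Put $\sigma=S(\log n/\log K)$ and $N=\lfloor\log n/(3\log K)\rfloor$. Then $\sigma\le6S(N)$ by \eqref{doubling}. If $N\geq1$ and $2\tau_n\le n^{-1/3}$, then \eqref{close} and Theorem \ref{thm:stab} show that, on $\Omega_n$,
\[
\delta_m\le Ce^{-2m}\qquad\text{for }m=c\sigma,
\]
with an absolute constant $c\le1/2$. In the remaining cases $\sigma$ is bounded by an absolute constant, and the same inequality holds because $\delta_m\le2$. As $m\le\log n$, we have $1/n\le e^{-m}$. Lemma \ref{lem:basic} now gives Theorem \ref{thm:risk}.

On $\cD(\mu,s,L)$ we have $\|f-f_m\|^2\le L^2m^{-2s}$. This proves the corollary when $K\le n$ and $L^2\le n-1$. Otherwise, both $\sigma$ and $\|\hat f-f\|$ are bounded by constants depending only on $L$.\hfill$\Box$

\subsection{Lower bound: Proof of Theorem \ref{thm:low}}

As in the lower bound of Duval and Kappus (2017), the two hypotheses differ by a $K$-th root of unity on a band of frequencies. The difficulty is to achieve this with prescribed tails and uniformly in $K$.

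Say that a law has \emph{size} at most $a$ if $\int|x|^j\dd P\le(a\mu_j)^j$ for all $j\geq1$. By Minkowski's inequality, size is subadditive under convolution. The first lemma allows us to work with discrete laws.

\begin{lemma}\label{lem:two}
There are absolute constants $\alpha,c_1>0$, and constants $m_0,L_0,c_0>0$ depending only on $s$, with the following property. Let $P,Q$ have size at most $1/2$. Suppose that $|\phi_P(m)-\phi_Q(m)|\geq1$ for some $m\geq m_0$, and that
\[
\Delta:=\sup_{u\in\R}|\phi_P(u)^K-\phi_Q(u)^K|\,e^{-\alpha K\min(u^2,1)}\le\frac{c_1}{Kn^2}.
\]
Then $\cR_{n,K}(\cD(\mu,s,L_0))\geq c_0m^{-2s}$. If $P,Q$ are carried by $[0,\infty)$, the same bound holds for $\cD^+(\mu,s,L_0)$.
\end{lemma}
\begin{proof}
Fix a $C^\infty$ density $w$ supported in $[0,1/2]$. For $m\geq1$, define the density
\[
\kappa(x)=Z^{-1}w(x)\big(1+\tfrac12m^{-s}\cos mx\big),
\]
where $Z\in[1/2,3/2]$. Then $w/3\le\kappa\le3w$, and
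\[
Z\phi_\kappa(u)=\phi_w(u)+\tfrac14m^{-s}\big(\phi_w(u+m)+\phi_w(u-m)\big).
\]
Since $\phi_w$ decreases rapidly, the Sobolev norm of $\kappa$ is at most some $L_0(s)$. Since $|\phi_w|\geq3/4$ on $[-1/2,1/2]$, we also have $|\phi_\kappa(u)|\geq m^{-s}/10$ for $|u-m|\le1/2$, provided that $m\geq m_0(s)$. Finally, $\kappa\geq w/3$ gives
\[
|\phi_\kappa(u)|\le1-\tfrac13(1-|\phi_w(u)|)\le e^{-2\alpha\min(u^2,1)}
\]
for some $\alpha>0$ depending only on $w$.

The densities $f=P*\kappa$ and $g=Q*\kappa$ belong to the class under consideration. The function $\phi_P-\phi_Q$ is $1$-Lipschitz, so its modulus is at least $1/2$ for $|u-m|\le1/2$. Hence $\|f-g\|^2\geq cm^{-2s}$.

As $2(K-1)\geq K$, the Fourier transform of $f^{*K}-g^{*K}$ is bounded by $\Delta|\phi_\kappa|$. We use the Cauchy--Schwarz inequality on $[-4Kn,4Kn]$ and Markov's inequality outside. This gives
\[
\|f^{*K}-g^{*K}\|_1\le3\|w\|\sqrt{8Kn}\,\Delta+\frac1{2n}\le\frac1n
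\]
if $c_1$ is small enough. The total variation distance between the two laws of the sample is thus at most $1/2$. Le Cam's two-point bound (Tsybakov (2009), Chapter 2) shows that the minimax risk is at least $\|f-g\|^2/16$.
\end{proof}

We shall use twice that, for $0<h\le1/\sigma$ and any $\theta$,
\begin{equation}\label{riemann}
h\sum_{x\in h(\Z+\theta)}\min\{1,(\sigma x)^{-2}\}\le h+4/\sigma\le5/\sigma .
\end{equation}
The next lemma gives laws on shifted lattices with many common moments. It combines the polynomial reproduction property of B-splines (Schoenberg (1946)) with a fast decreasing polynomial, in the spirit of Ivanov and Totik (1990).

\begin{lemma}\label{lem:lattice}
Let $N\geq1$ with $\mu_N<\infty$, let $\sigma\geq S(N)$, and put $h=1/(9\sigma)$. For each $\theta\in[0,1)$ there is a law $U_\theta$ on $h(\Z+\theta)$, of size at most $7$, such that
\[
|\phi_{U_\theta}(u)-\phi_{U_0}(u)|\le2(e|u|/\sigma)^{\mu_N\sigma}\qquad\text{for }|u|\le\sigma/e .
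\]
\end{lemma}
\begin{proof}
Put $R=\mu_N$ and $r=\lceil R\sigma\rceil\le2R\sigma$. Let $B$ be the density of a sum of $9r$ independent uniform variables on $[-h/2,h/2]$. It is continuous, supported in $[-R,R]$, and maximal at $0$. Its Fourier transform has a zero of order $9r$ at each nonzero multiple of $2\pi/h$. By Poisson's summation formula,
\begin{equation}\label{spline}
h\sum_{x\in h(\Z+\theta)}v(x)B(x)=\int vB\qquad\text{for every polynomial $v$ of degree less than }9r .
\end{equation}

For $t>0$, let $k$ be the least odd integer with $k\geq R/t$, so that $k-1\le2R/t$. The formula
\[
p_t(R\sin y)=\Big(\frac{\sin ky}{k\sin y}\Big)^2
\]
defines a polynomial $p_t$ of degree $2(k-1)\le4R/t$. It satisfies $p_t(0)=1$ and $0\le p_t(x)\le\min(1,t^2/x^2)$ on $[-R,R]$. The polynomial $p=p_{1/\sigma}\prod_{j\le N}p_{\mu_j}$ has degree at most $4R\sigma+4RS(N)\le8r$.

Let $U_\theta$ give mass $p(x)B(x)/Z$ to each $x\in h(\Z+\theta)$. By \eqref{spline}, neither the normalizing constant $Z$ nor the moments of order less than $r$ depend on $\theta$. Taylor's formula gives
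\[
|\phi_{U_\theta}(u)-\phi_{U_0}(u)|\le2(R|u|)^r/r!\le2(e|u|/\sigma)^r,
\]
which implies the stated inequality.

It remains to bound the size. Taking $\theta=0$ shows that $Z\geq B(0)$. For $j\le N$, we have $x^{2j}p(x)\le\mu_j^{2j}\min\{1,(\sigma x)^{-2}\}$ on $[-R,R]$. So \eqref{riemann} gives $\int x^{2j}\dd U_\theta\le45\mu_j^{2j}\le(7\mu_j)^{2j}$. For $j>N$, we use that $|x|\le R\le\mu_j$ on the support.
\end{proof}

Higher frequencies will be damped by means of the classical products of the function $\sinc x=(\sin x)/x$.

\begin{lemma}\label{lem:sinc}
Let $\nu$ be a profile with $\sigma=\sum_j1/\nu_j<\infty$, and put
\[
\gamma(x)=\sinc^2(\sigma x)\prod_{j\geq1}\sinc^2(x/\nu_j).
\]
Then $\gamma$ is the characteristic function of a variable $V$ with a continuous density supported in $[-4\sigma,4\sigma]$. For $0<h\le1/\sigma$, any $\theta$ and any $j\geq1$,
\[
h\sum_{x\in h(\Z+\theta),\ |x|\le1/\sigma}\gamma(x)\geq\frac1{3\sigma},\qquad h\sum_{x\in h(\Z+\theta)}x^{2j}\gamma(x)\le\frac{5\nu_j^{2j}}\sigma .
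\]
\end{lemma}
\begin{proof}
The function $\sinc(ax)$ is the characteristic function of the uniform law on $[-a,a]$, which gives the first claim. Since $\sinc^2x\geq1-x^2/3$, we have $\gamma(x)\geq1-2\sigma^2x^2/3\geq1/3$ on $[-1/\sigma,1/\sigma]$. This interval contains at least $1/(\sigma h)$ lattice points. The last bound follows from $x^{2j}\gamma(x)\le\nu_j^{2j}\min\{1,(\sigma x)^{-2}\}$ and \eqref{riemann}.
\end{proof}

\begin{lemma}\label{lem:damp}
Let $N_1\geq1$ with $\mu_{N_1}<\infty$, and let $0<h\le1/S(N_1)$. There is a law $W$ on $h\Z$, of size at most $15$, such that $|\phi_W(u)|\le e^{-N_1}$ for $4S(N_1)\le|u|\le\pi/h$.
\end{lemma}
\begin{proof}
Use Lemma \ref{lem:sinc} with $\nu_j=\mu_j$ for $j\le N_1$, and $\nu_j=\infty$ otherwise. Let $W_0$ be the law on $h\Z$ with masses proportional to $\gamma$. By Poisson's formula, $\phi_{W_0}$ vanishes on the stated range. Moreover $\int x^{2j}\dd W_0\le15\mu_j^{2j}$ for $j\le N_1$. The truncation $W$ of $W_0$ at $15\mu_{N_1}$ therefore has size at most $15$. The mass moved is at most $15^{1-2N_1}\le e^{-N_1}/2$, which gives the bound on $\phi_W$.
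\end{proof}

We now prove the theorem. In part (ii), we may replace $\mu_j$ by $\min(\mu_j,j^2)$, since this shrinks the class and at most doubles $S$. So we assume that all $\mu_j$ are finite.

Let $1\le N_1\le N$ be integers to be chosen. Put
\[
\sigma=\max(4e^2,m_0)\,S(N),\qquad h=\frac1{9\sigma},\qquad\theta=\frac{\lfloor K/2\rfloor}K\in\Big[\frac13,\frac12\Big].
\]
Let $P$ and $Q$ be the images of $U_0*W$ and $U_\theta*W$ under $x\mapsto x/44$. They have size at most $1/2$. At $m=88\pi/h$ we have $\phi_P(m)=1$ and $\phi_Q(m)=e^{2\pi i\theta}$, and these values differ by more than $1$. Also $m_0\le m\le C(s)S(N)$.

We bound $\Delta$ in two ways. Since $K\theta$ is an integer, the function $(\phi_{U_0}^K-\phi_{U_\theta}^K)\phi_W^K$ has period $2\pi/h$. Use Lemma \ref{lem:lattice} for $|u|\le4S(N_1)$, and Lemma \ref{lem:damp} on the rest of $[-\pi/h,\pi/h]$. This gives
\begin{equation}\label{D1}
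\Delta\le2K\max\Big\{\Big(\frac{S(N_1)}{eS(N)}\Big)^{\mu_NS(N)},\ e^{-KN_1}\Big\}.
\end{equation}
Alternatively, use Lemma \ref{lem:lattice} for $|u|\le K^{-1/4}$, and the weight in the definition of $\Delta$ elsewhere. Since $\mu_NS(N)\geq N$, this gives
\begin{equation}\label{D2}
\Delta\le2K\max\big\{K^{-N/4},\ e^{-\alpha\sqrt K}\big\}.
\end{equation}

Fix an absolute constant $\lambda_0\geq1$ with $2e^{-\lambda_0}\le c_1$ and $\alpha\sqrt{\lambda_0}\geq1$. Put $\lambda=\lambda_0+2\log(Kn)$. If either of the two maxima is at most $e^{-\lambda}$, then Lemma \ref{lem:two} applies, and
\begin{equation}\label{goal}
\cR_{n,K}(\cD(\mu,s,L))\geq c(s)\,S(N)^{-2s}.
\end{equation}
Note that $\lambda/\log K\le C\max(1,\log n/\log K)$. Note also that $K<\lambda^3$ implies $\lambda\le\lambda_0+2\log n+6\log\lambda$, hence $\lambda\le C\log n$ and $K<C\log^3n$.

\medskip\noindent\emph{Case 1: $K\geq\lambda^3$.} Take $N=\lceil4\lambda/\log K\rceil$ and $N_1=1$. The maximum in \eqref{D2} is at most $e^{-\lambda}$.

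\medskip\noindent\emph{Case 2: $K<\lambda^3$, and $\mu$ is arbitrary.} Take $N=N_1=\lceil\lambda\rceil\le C\log n$. The maximum in \eqref{D1} is at most $e^{-\lambda}$.

\medskip\noindent\emph{Case 3: $K<\lambda^3$, and \eqref{reg} holds.} Take $N_1=\lceil\lambda/K\rceil$ and $N=\lceil14A\lambda/\log K\rceil$. Then $e^{-KN_1}\le e^{-\lambda}$. Since $N_1+1\le3\lambda K^{-1/3}$ and $\log K\le(12/e)K^{1/12}$,
\[
\frac{N+1}{N_1+1}\geq\frac{14K^{1/3}}{3\log K}\geq K^{1/4}.
\]
By \eqref{reg},
\[
\log\frac{S(N)}{S(N_1)}\geq\sum_{j=N_1+1}^N\frac1{\mu_jS(j)}=\sum_{j=N_1+1}^N\frac1{j\rho_j}\geq\frac{\log K}{4A\rho_N}.
\]
Multiplying by $\mu_NS(N)=N\rho_N$ gives at least $\lambda$. So the maximum in \eqref{D1} is at most $e^{-\lambda}$.

\medskip
In view of \eqref{goal} and \eqref{doubling}, Cases 1 and 3 prove (i), and Cases 1 and 2 prove (ii).\hfill$\Box$

\subsection{Polynomial rates: Proof of Theorem \ref{thm:poly}}

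Here constants depend on $K,\beta,b,\Gamma$, and we may assume that $n$ is large. Write $\tau=\tau_n$, $\phi=\phi_f$ and $m=\eps\tau^{-1/(bK)}$, where $\eps\in(0,1]$ is a small constant. Since $bK>1$, we have $1\le m\le\sqrt n$. It suffices to show that
\begin{equation}\label{poly}
\delta_m\le C\tau^{1/K}\qquad\text{on }\Omega_n .
\end{equation}
Indeed, Lemma \ref{lem:basic} then bounds the risk by $C(m^{1-2\beta}+m^{1-2b}+1/n)$, which is of the required order. In case (i), we have $|\phi|^K\geq4\tau$ on $[-m,m]$ if $\eps$ is small, and \eqref{poly} follows from Lemma \ref{lem:root}.

Consider case (ii). By \eqref{close} and Lemma \ref{lem:tail}, $\hat f$ has mass at most $4\tau$ outside $[-3K,3K]$. Let $\psi$ be the characteristic function of its truncation at $3K$. Then $|\psi-\phi_{\hat f}|\le8\tau$ on $\R$, and $H=\phi^K-\psi^K$ satisfies $|H|\le C\tau$ on $[-n,n]$.

We first extend these bounds to the strip $|\operatorname{Im}z|\le4\Gamma$. Let $\chi$ be smooth, compactly supported and equal to $1$ on $[-3K^2,3K^2]$. The function $k(z)=(2\pi)^{-1}\int\chi(x)e^{izx}\dd x$ decreases faster than any power in the strip. By Fourier inversion, $F(z)=\int F(v)k(z-v)\dd v$ for $F=\phi$ and for $F=H$. So, for $z$ in the strip with $|\operatorname{Re}z|\le m+4\Gamma$,
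\[
|H(z)|\le C\tau,\qquad|\phi(z)|\le C(1+|z|)^{-\beta},\qquad|\psi(z)|\le|\phi(z)|+|H(z)|^{1/K}\le C(1+|z|)^{-\beta}.
\]
These constants, and those below, do not depend on $\eps$.

Choose $\eta>0$ such that $|1+\xi+\dots+\xi^{K-1}|\geq1$ whenever $|\xi-1|\le\eta$. Call $v\in[0,m]$ \emph{good} if $|\phi(v)|\geq\Gamma^{-1}(1+v)^{-\beta}$ and $|\psi(v)/\phi(v)-1|\le\eta$. The point $0$ is good. Let $v$ be good, and put $G=\sum_{i<K}\phi^i\psi^{K-1-i}$. Then $|G(v)|\geq|\phi(v)|^{K-1}$, and $|G|\le C|G(v)|$ on the disc $|z-v|\le4\Gamma$. Lemma \ref{lem:div} gives
\begin{equation}\label{step}
|\phi-\psi|\le C\tau(1+v)^{\beta(K-1)}\le C\tau^{1/K}\qquad\text{on }[v,v+2\Gamma].
\end{equation}
By assumption, there is $v'\in[v+\Gamma,v+2\Gamma]$ with $|\phi(v')|\geq\Gamma^{-1}(1+v')^{-\beta}$. By \eqref{step},
\[
|\psi(v')/\phi(v')-1|\le C\tau(1+v)^{\beta K}\le C\eps^{\beta K}\le\eta
\]
if $\eps$ is small. Thus $v'$ is good or exceeds $m$. By induction, intervals on which \eqref{step} holds cover $[0,m]$. This proves \eqref{poly}.\hfill$\Box$

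\subsection{Large groups: Proof of Theorem \ref{thm:large}}

Part (i) follows from Corollary \ref{cor} and Theorem \ref{thm:low}(ii). We turn to the half-line, and write $\ell=\log n$ and $K=K_n$.

\medskip\noindent\emph{Sufficiency.} Lemma \ref{lem:basic} remains true when $f$ and the $g_i$ are restricted to $[0,\infty)$. Let $P_n\in\cP(\mu)$ and $Q_n$ be any laws on $[0,\infty)$ which satisfy \eqref{close}. It is enough to prove that $\phi_{P_n}-\phi_{Q_n}\to0$ uniformly on compact sets. Indeed, \eqref{basic} then bounds the upper limit of the maximal risk by $4L^2m^{-2s}$, for every $m$. By tightness, we may assume that $P_n$ converges weakly to some $P\in\cP(\mu)$. We have to show that $Q_n\to P$.

In case (ii), all $\mu_j$ are finite and $\mu_J\le J^4$ for infinitely many $J$. Choose $J_n\to\infty$ among these integers, with $J_n\le\ell/(3\log K)$. Apply Lemma \ref{lem:mom} with $J=J_n$ and $R=J_n^4$. The masses moved by the truncations tend to $0$. For fixed $j$, the $j$-th moments of $\tilde P_n$ and $\tilde Q_n$ differ by at most $2^{-J_n/2}J_n^{4j}\to0$. The moments of $\tilde P_n$ converge to those of $P$ by uniform integrability, and hence so do those of $\tilde Q_n$. We now use Carleman's criterion for the Stieltjes problem (Schm\"udgen (2017), Chapter 4): a law on $[0,\infty)$ with moments $m_j$ is determined by them among laws on $[0,\infty)$ if $\sum m_j^{-1/(2j)}=\infty$. It applies to $P$. Therefore $\tilde Q_n\to P$, and $Q_n\to P$.

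In case (iii), put $u_n=\mu_2^{-1}\min\{1,\sqrt{\ell/(4K)}\}$. For $|u|\le u_n$,
\[
|\phi_{P_n}(u)|^K\geq(1-\mu_2^2u^2/2)^K\geq e^{-K\mu_2^2u^2}\geq n^{-1/4}.
\]
By Lemma \ref{lem:root}, $D_n=\phi_{P_n}-\phi_{Q_n}$ satisfies $|D_n|\le n^{-1/5}$ on $[-u_n,u_n]$ for large $n$. The function $D_n$ is holomorphic and bounded by $2$ in the upper half-plane, and continuous up to the boundary. The two-constants theorem gives, for $y>0$,
\[
|D_n(iy)|\le2\exp\Big(-\frac{2\ell}{5\pi}\arctan\frac{u_n}y\Big).
\]
If $K=o(\ell^3)$, then $\ell u_n\to\infty$ and the right-hand side tends to $0$. So the Laplace transforms of $Q_n$ converge to that of $P$, and $Q_n\to P$.

\medskip\noindent\emph{Necessity.} The map $x\mapsto(x+1)/2$ sends the class $\cD((1,1,\dots),s,L_0)$ into $\cD^+(\mu,s,L)$. It acts on the observations by a known bijection and doubles squared $L^2$ distances. By Theorem \ref{thm:low}, the minimax risk is therefore bounded away from $0$ along any subsequence on which $K\geq n^\delta$ for some $\delta>0$. This completes (ii).

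For (iii), it remains to consider a subsequence on which $\delta\ell^3\le K\le n$ for some $\delta>0$. Apply Lemma \ref{lem:sinc} with $\nu_j=\sqrt{\mu_j}$, and let $\sigma,\gamma,V$ be as in that lemma. Put $a^2=5/(\alpha\delta)$ with $a>0$. Fix $h>0$, independent of $n$, so small that
\[
\frac\pi h\geq4\sigma,\qquad\frac{\pi^2}{4h^2(1+a^2)}\geq6,\qquad m:=\frac{328\pi}{h^2}\geq m_0 .
\]
For $\theta\in\{0,1/2\}$, let $T_\theta$ take values in $h(\Z+\theta)$, with probabilities proportional to $\gamma(x)e^{-x^2/\ell}$. Let $P$ and $Q$ be the laws of $T_0^2/82$ and $T_{1/2}^2/82$. Then $\phi_P(m)=1$ and $\phi_Q(m)=-1$.

The characteristic function of $T_\theta^2$ is $I_\theta(u)/I_\theta(0)$, where
\[
I_\theta(u)=h\sum_{x\in h(\Z+\theta)}\gamma(x)e^{-\zeta x^2},\qquad\zeta=\frac1\ell-iu .
\]
For $\ell\geq1$, Lemma \ref{lem:sinc} gives $I_\theta(0)\geq1/(3e\sigma)$ and $\E T_\theta^{2j}\le15e\mu_j^j\le41\mu_j^j$. So $P$ and $Q$ have size at most $1/2$. By Poisson's formula,
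\[
I_\theta(u)=\sqrt{\pi/\zeta}\ \sum_{k\in\Z}e^{-2\pi ik\theta}\,\E\exp\Big(-\frac{(V+2\pi k/h)^2}{4\zeta}\Big).
\]
The term $k=0$ does not depend on $\theta$. For $k\ne0$ we have $|V+2\pi k/h|\geq\pi|k|/h$. For $|u|\le a/\ell$ we have $\operatorname{Re}(1/\zeta)\geq\ell/(1+a^2)$ and $|\zeta|\geq1/\ell$. On this range, the terms with $k\ne0$ thus contribute at most
\[
\sqrt{\pi\ell}\sum_{k\ne0}n^{-6k^2}=O(n^{-5}).
\]
It follows that $|\phi_P-\phi_Q|=O(n^{-5})$ uniformly on $[-a/\ell,a/\ell]$. Outside this interval and for large $n$, the weight in the definition of $\Delta$ is at most $\exp(-\alpha Ka^2/\ell^2)\le n^{-5}$. Therefore
\[
Kn^2\Delta=O(K^2n^{-3})\to0 .
\]
Lemma \ref{lem:two} gives $\cR_{n,K}(\cD^+(\mu,s,L))\geq c_0m^{-2s}$ for all large $n$ in the subsequence. Since $m$ does not depend on $n$, the proof is complete.\hfill$\Box$

\end{document}
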